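\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Higher regularity by the maximum principle]{A maximum principle proof of higher
regularity for the inverse anisotropic mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Wei and Zhou proved that the weak inverse anisotropic mean curvature flow of a bounded
smooth set is eventually star-shaped and smooth. We give a short proof. A maximum principle
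for the $p$-harmonic approximations shows that the level set function satisfies
$\langle x,Du\rangle\geq c>0$ outside a ball, and there the flow is uniformly parabolic.
No asymptotic analysis, geometric measure theory or restarting of the flow is needed.
The same computation gives their Harnack estimate, with a better exponent, and leads to
their existence theorem for $C^1$ star-shaped initial data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of closed hypersurfaces $M_t=X(M^n,t)$ in $\R^{n+1}$, $n\geq2$, moves by inverse
mean curvature flow (IMCF) if $\partial_tX=\nu/H$, where $\nu$ is the outer unit normal and
$H>0$ is the mean curvature. By the work of Gerhardt \cite{G90} and Urbas \cite{U90}, a
smooth star-shaped hypersurface with $H>0$ flows for all time and becomes round after
rescaling.

For other initial data $H$ may reach zero. Huisken and Ilmanen \cite{HI01} therefore
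introduced a weak flow, in which the hypersurfaces can jump, and in \cite{HI08} they showed
that it is smooth after a finite time. They find a star-shaped $C^1$ level set by a
blow-down, approximate it by smooth mean convex hypersurfaces, and restart the classical
flow with the help of a Harnack estimate. Star-shapedness can also be obtained by Alexandrov
reflection, see Harvie \cite{Har19}. For other ambient spaces we refer to
\cite{LW17,SZ21,Har24}.

Now let $F$ be a Minkowski norm on $\R^{n+1}$, with anisotropic normal $\nu_F$ and
anisotropic mean curvature $H_F$. The inverse anisotropic mean curvature flow (IAMCF) is
\begin{equation}\label{IAMCF}
 \partial_tX=\frac{\nu_F}{H_F}.
\end{equation}
Xia \cite[Theorem 1.1]{Xia17} showed that a smooth star-shaped hypersurface with $H_F>0$
generates a smooth solution for all $t\geq0$. The level set form of \eqref{IAMCF} is
\begin{equation}\label{WIAMCF}
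 \dv\big(DF(Du)\big)=F(Du).
\end{equation}
Following Moser \cite{M07}, Della Pietra, Gavitone and Xia constructed weak solutions as
limits of solutions of
\begin{equation}\label{pIAMCF}
 \dv\big(F(Du)^{p-1}DF(Du)\big)=F(Du)^p .
\end{equation}

\begin{theorem}[see {\cite[Theorems 1.1, 1.2 and Section 4]{DGX23}}]\label{thm-DGX}
Let $\Omega\subset\R^{n+1}$ be a bounded open set with smooth boundary, and let
$U=\R^{n+1}\setminus\overline\Omega$. There is a unique proper weak solution $u$ of
\eqref{WIAMCF} starting from $\Omega$. As $p\downarrow1$, it is the locally uniform limit in
$\overline U$ of nonnegative solutions $u_p\in C^1(\overline U)$ of \eqref{pIAMCF}, which
vanish on $\partial\Omega$ and are smooth where $Du_p\neq0$. For $p$ close to $1$,
\begin{equation}\label{eq-DGX}
 F(Du_p)\leq L,\qquad u_p(x)\geq(n+1-p)\log\frac{|x|}{L}\qquad\text{in }\overline U,
\end{equation}
where $L=L(n,F,\Omega)\geq1$.
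\end{theorem}

A construction for general norms was given in \cite{CMS24}. Gao, Wei and Zhou determined the
asymptotics of $u$ in \cite{GWZ25}, and proved in \cite[Theorem 1.5]{GWZ26} that its level
sets are eventually smooth. Their proof follows the plan of \cite{HI08}. It uses the
asymptotics and the local gradient estimate of \cite{GWZ25}, compactness and small-excess
regularity for almost minimizers, a smoothing by anisotropic mean curvature flow, a Harnack
estimate, and Xia's theorem. We give a proof that uses none of these. Its only inputs are
Theorem \ref{thm-DGX} and classical interior estimates for uniformly elliptic and parabolic
equations.

\subsection{Lower bound for the radial derivative}
The proof rests on the following estimate.

\begin{theorem}\label{thm-radial}
Let $u$ be as in Theorem \ref{thm-DGX}. There are constants $c=c(n,F)>0$ and
$R=R(n,F,\Omega)$ such that $\overline\Omega\subset B_R$ and
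\begin{equation}\label{eq-radial}
 \langle x,Du\rangle\geq c\qquad\text{for a.e. $x$ with }|x|>R.
\end{equation}
\end{theorem}

On a smooth level set we have $\langle x,Du\rangle=H_F\chi$, where
$\chi=\langle x,\nu\rangle/F(\nu)$ is the anisotropic support function. So
\eqref{eq-radial} gives star-shapedness and a lower bound for $H_F$ at the same time.

The mechanism is easiest to see for smooth IMCF. Put $w=e^{u/n}$, $P=|Dw|$, $y=x/w$ and
$\psi=\langle x,Du\rangle/n$, and let $\LL$ be the linearized operator. Then $\LL\psi=0$ by
scale invariance, while
\[
 w^2\LL\big(\tfrac12P|y|^2\big)\geq nP\,|Py-\nu|^2\geq nP(1-2\psi).
\]
Thus $\psi$ minus a small multiple of $P|y|^2$ is a strict supersolution wherever
$\psi\leq\frac14$. Its minimum rises at a definite rate until it is positive, however
negative it was at the start. We prove a version of this inequality for every $F$, uniformly
as $p\downarrow1$.

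Several ingredients are known. The equation for $H_F\chi$ appears in \cite{Xia17}. The
function $P$ is a power of the classical $P$-function for capacitary potentials
\cite{GS99}. Its Bochner formula is a variant of those in \cite{KN09,DGX23,GWZ25}, and we
treat critical points with a refined Kato inequality, compare \cite{FMP19}. Exponential
weights in the squared distance were used for the Harnack estimate by Choi and Daskalopoulos
\cite{CD21} and in \cite{GWZ26}. Those arguments assume $\chi>0$ and divide by it. Here the
weighted term is subtracted from $H_F\chi$, so no sign of $\chi$ has to be known in advance.

\subsection{Higher regularity of IAMCF}
Where \eqref{eq-radial} holds, the level sets are Lipschitz graphs whose speed is bounded
between two positive constants. Interior parabolic regularity then applies to the weak
solution itself, and gives the main theorem.

\begin{theorem}[{\cite[Theorem 1.5]{GWZ26}}]\label{thm-main}
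Let $F$ be a Minkowski norm, let $\Omega\subset\R^{n+1}$ be a bounded open set with smooth
boundary, and let $u$ be the proper weak solution starting from $\Omega$. Write
$E_t=\{u<t\}$ and $M_t=\partial E_t$. There is $t_0\geq0$ such that $M_t$ is smooth and
strictly star-shaped for all $t\geq t_0$. Outside the compact set $\overline{E_{t_0}}$, the
function $u$ is smooth and $Du\neq0$.
\end{theorem}

\subsection{Star-shaped initial hypersurfaces}
The other two theorems of \cite{GWZ26} are not needed for Theorem \ref{thm-main}, but they
follow quickly from our estimates. The first is \cite[Theorem 1.3]{GWZ26}, with
$(R_2/R_1)^{3/2}$ improved to $R_2/R_1$.

\begin{theorem}\label{thm-harnack}
Let $X:M^n\times[0,T]\to\R^{n+1}$ be a smooth closed solution of \eqref{IAMCF} with $H_F>0$.
If $0<R_1\leq\chi\leq R_2$ at $t=0$, then
\[
 \frac1{H_F}\leq C(n,F)\,\frac{R_2}{R_1}\big(1+t^{-1/2}\big)R_2e^{t/n}
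 \qquad\text{on }M\times(0,T].
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GWZ26}}]\label{thm-C1}
Let $M_0$ be a closed embedded $C^1$ hypersurface with $0<R_1\leq\chi\leq R_2$, whose weak
anisotropic mean curvature is bounded and nonnegative. Then \eqref{IAMCF} has a smooth
solution $M_t$, $0<t<\infty$, which converges uniformly to $M_0$ as $t\downarrow0$.
\end{theorem}

Section \ref{sec2} fixes notation and states the classical estimates we use. We prove
Theorem \ref{thm-radial} in Section \ref{sec3} and Theorem \ref{thm-main} in Section
\ref{sec4}. Theorems \ref{thm-harnack} and \ref{thm-C1} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Minkowski norm and anisotropic mean curvature}
A Minkowski norm is a norm $F$ that is smooth on $\R^{n+1}\setminus\{0\}$ and has
$D^2(\frac12F^2)>0$ there. The dual norm is
$F^\circ(x)=\sup_{\xi\neq0}\langle x,\xi\rangle/F(\xi)$. For a hypersurface $M$ with outer
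unit normal $\nu$, one sets $\nu_F=DF(\nu)$ and $H_F=\dv_M\nu_F$. On a regular level set of
a function $u$ these are $DF(Du)$ and $\dv(DF(Du))$. On the Wulff shape $\{F^\circ=r\}$ they
are $x/r$ and $n/r$. We call $M$ strictly star-shaped if $\chi>0$.

A $C^1$ hypersurface has weak anisotropic mean curvature $H_F$ if the first variation of
$\int_MF(\nu)$ along each smooth compactly supported vector field $V$ is
$\int_MH_F\langle V,\nu\rangle$. For the graph of $f$ with upward normal, this says that
$-\dv(D\cF(Df))=H_F$ in distributions, where
\begin{equation}\label{eq-cF}
 \cF(q):=F(-q,1),\qquad q\in\R^n .
\end{equation}
The function $\cF$ is smooth and positive, and $D^2\cF>0$.

\subsection{Weak inverse anisotropic mean curvature flow}
A locally Lipschitz function $u$ is a weak solution of \eqref{WIAMCF} in an open set if
\begin{equation}\label{eq-weak}
 \int\big[F(Dv)-F(Du)+(v-u)F(Du)\big]\,dx\geq0
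\end{equation}
whenever $v-u$ is Lipschitz with compact support in that set. By the convexity of $F$, a
smooth solution with $Du\neq0$ is a weak solution. A weak solution starting from $\Omega$ is
a locally Lipschitz function on $\R^{n+1}$ with $\Omega=\{u<0\}$ that is a weak solution in
$\R^{n+1}\setminus\overline\Omega$. It is proper if $u\to\infty$ at infinity.

\subsection{Interior estimates}
Besides linear Schauder theory, we use two standard facts.

\smallskip\noindent
\textbf{(E)} \emph{A Lipschitz solution of $\dv(D\cF(Df))=g\in L^\infty$ belongs to
$W^{2,q}_{\rm loc}$ for every $q<\infty$, with interior bounds in terms of
$\|f\|_{C^{0,1}}$ and $\|g\|_{L^\infty}$.}

Indeed, difference quotients give $f\in W^{2,2}_{\rm loc}$ and
$\dv(D^2\cF(Df)D\partial_kf)=\partial_kg$. So $Df$ is H\"older continuous
\cite[Theorem 8.24]{GT01}, and the Calder\'on--Zygmund theory
\cite[Theorem 9.11 and Lemma 9.16]{GT01} applies to $\cF_{ij}(Df)f_{ij}=g$.

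\smallskip\noindent
\textbf{(P)} \emph{Let $G(N,z,t)$ be uniformly elliptic and convex in the symmetric matrix
$N$. Suppose that $G(0,\cdot,\cdot)$ is constant and that, for some $\alpha>0$,
\[
 |G(N,z,t)-G(N,z',t')|\leq C|N|\big(|z-z'|+|t-t'|^{1/2}\big)^\alpha .
\]
Then continuous viscosity solutions of $f_t=G(D^2f,z,t)$ satisfy interior
$C^{2+\beta,1+\beta/2}$ estimates for some $\beta>0$.}

This is the Evans--Krylov theorem for H\"older coefficients, due to Wang \cite{W92}.

\section{Lower bound for the radial derivative}\label{sec3}

Throughout this section $\eps=p-1\in[0,\frac14]$ and $m=n-\eps$.

\subsection{The linearized operator}
Let $u$ be a smooth solution of \eqref{pIAMCF} with $Du\neq0$. The equation can be written
as
\begin{equation}\label{eq-nondiv}
 a^{ij}(Du)u_{ij}=F(Du)^2,\qquad a:=D^2\big(\tfrac12F^2\big)-(1-\eps)\,DF\otimes DF\geq0 .
\end{equation}
Write $a^{ij}_k=\partial a^{ij}/\partial\xi_k$ and $F_k=\partial F/\partial\xi_k$. The
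linearization of \eqref{eq-nondiv} is
\[
 \LL\phi=a^{ij}(Du)\phi_{ij}+\big(a^{ij}_k(Du)u_{ij}-2F(Du)F_k(Du)\big)\phi_k .
\]
We work with the quantities
\[
 w=e^{u/m},\qquad P=F(Dw),\qquad y=\frac xw,\qquad
 \psi=\langle y,Dw\rangle=\frac{\langle x,Du\rangle}m .
\]
For the model solution $w=F^\circ$ we have $P=\psi=1$. The matrix $a$ is $0$-homogeneous,
and it satisfies $a^{ij}\xi_i\xi_j=\eps F^2$ and $a^{ij}_k\xi_i\xi_j=0$. Substituting
$u_{ij}=\frac mw(w_{ij}-w_iw_j/w)$ therefore gives
\begin{equation}\label{eq-w}
 a^{ij}w_{ij}=\frac{nP^2}w,\qquad
 \LL\phi=a^{ij}\phi_{ij}+a^{ij}_kw_{ij}\phi_k-\frac{2mP}wF_k\phi_k .
\end{equation}
From here on, $a$, $F$ and their derivatives are evaluated at $Dw$.

At a given point, choose a basis $e_0,\dots,e_n$ of $\R^{n+1}$ with $e_0=DF$ and
$D^2(\frac12F^2)=\sum_ie_i\otimes e_i$. To do so, complete $DF$ to an orthonormal basis for
the inverse of this Hessian. The basis and its dual are bounded in terms of $F$. We use the
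associated linear coordinates, but $\langle\cdot,\cdot\rangle$ and $|\cdot|$ keep their
Euclidean meaning. Greek indices run from $1$ to $n$, Latin indices run from $0$ to $n$, and
repeated indices are summed. At the given point,
\[
 w_0=P,\quad w_\alpha=0,\quad P_i=w_{0i},\quad
 a=\operatorname{diag}(\eps,1,\dots,1),\quad PD^2F=\operatorname{diag}(0,1,\dots,1).
\]
The tensor $\mathcal C=PD^3(\frac12F^2)$ is bounded in terms of $F$. By Euler's relation,
$\mathcal C_{ijk}=0$ if one of the indices is $0$. Hence
\begin{equation}\label{eq-drift}
 P\,a^{ij}_kw_{ij}\phi_k
 =\mathcal C_{\alpha\beta\gamma}w_{\alpha\beta}\phi_\gamma-2(1-\eps)P_\alpha\phi_\alpha .
\end{equation}
Finally, put
\[
 S_{\alpha\beta}=w_{\alpha\beta}-\frac{P^2}w\delta_{\alpha\beta},\qquad
 \sigma=\big(S_{\alpha\beta}S_{\alpha\beta}+\eps P_\alpha P_\alpha\big)^{1/2}.
\]
The equation for $w$ says that $\tr S=-\eps P_0$. In particular,
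\begin{equation}\label{eq-kato}
 \eps^2P_iP_i\leq\eps\,a^{ij}P_iP_j=\eps P_\alpha P_\alpha+(\tr S)^2\leq n\sigma^2 .
\end{equation}

\begin{lemma}\label{lem-basic}
For $s\in\R$ and $\omega=1-\eps/n$,
\[
 \LL\psi=0,\qquad w^2\LL w^s=s(\eps s-m)P^2w^s,\qquad
 \LL P=\frac{\sigma^2}P,\qquad \LL P^\omega\geq0 .
\]
\end{lemma}

\begin{proof}
Each function $u(\lambda x)$ solves \eqref{eq-nondiv}. Differentiating at $\lambda=1$ gives
the first identity. By \eqref{eq-w} and \eqref{eq-drift} we have $\LL w=(n-2m)P^2/w$.
Together with $a^{ij}w_iw_j=\eps P^2$, this gives the second.

Differentiating the equation for $w$ in the direction $e_0$ gives
\[
 a^{ij}w_{0ij}+a^{ij}_kw_{ij}P_k=\frac{2nPP_0}w-\frac{nP^3}{w^2}.
\]
Since $P_{ij}=w_{0ij}+w_{\alpha i}w_{\alpha j}/P$ and $\eps P_0=-\tr S$, it follows that
\[
 P\LL P=w_{\alpha\beta}w_{\alpha\beta}+\eps P_\alpha P_\alpha
 -\frac{2P^2}w\tr S-\frac{nP^4}{w^2}=\sigma^2 .
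\]
Lastly, $\LL P^\omega=\omega P^{\omega-2}\big(\sigma^2-\frac\eps n a^{ij}P_iP_j\big)\geq0$
by \eqref{eq-kato}.
\end{proof}

\subsection{A strict subsolution}

\begin{lemma}\label{lem-key}
There is $\delta=\delta(n,F)\in(0,1]$ with the following property. For every $B\geq1$ there
are $K,\Lambda>0$, depending only on $n$, $F$ and $B$, such that
\[
 \Theta:=P\big(\Lambda+e^{K|y|^2/2}\big)\qquad\text{satisfies}\qquad w^2\LL\Theta\geq P
\]
at every point where $P\leq B$, $|y|\leq B$ and $\psi\leq\delta$.
\end{lemma}

\begin{proof}
The statement is invariant under replacing $w(x)$ by $w(\lambda x)/\lambda$, so we may
assume that $w=1$ at the point. Let $\phi=e^{K|y|^2/2}$. By \eqref{eq-w}, \eqref{eq-drift}
and the product rule,
\[
 \LL(P\phi)=\phi\LL P+P\big(a^{ij}\phi_{ij}-2mP\phi_0\big)
 +\mathcal C_{\alpha\beta\gamma}w_{\alpha\beta}\phi_\gamma+2\eps P_i\phi_i .
\]
We drop $\phi\LL P\geq0$, insert $w_{\alpha\beta}=S_{\alpha\beta}+P^2\delta_{\alpha\beta}$,
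and use \eqref{eq-kato}. With $C=C(n,F)$, this gives
\begin{equation}\label{eq-product}
 \LL(P\phi)\geq P\big(a^{ij}\phi_{ij}-2mP\phi_0
 +P\,\mathcal C_{\alpha\alpha\gamma}\phi_\gamma\big)-C\sigma|D\phi| .
\end{equation}

Differentiating $x=wy$ once and twice yields $y_\alpha=e_\alpha$, $y_0=e_0-Py$ and
$a^{ij}y_{ij}=-nP^2y-2\eps Py_0$. Therefore
\[
 a^{ij}y_{ij}-2mPy_0=nP(Py-2e_0).
\]
Put $\ell^2=\sum_\alpha\langle y,e_\alpha\rangle^2$. We have
$\phi_i=K\phi\langle y,y_i\rangle$, so $|\phi_\gamma|\leq K\phi\ell$, and
\begin{align*}
 a^{ij}\phi_{ij}-2mP\phi_0
 &=K\phi\Big(a^{ij}\langle y_i,y_j\rangle+Ka^{ij}\langle y,y_i\rangle\langle y,y_j\rangle
   +nP\langle y,Py-2e_0\rangle\Big)\\
 &\geq K\phi\Big(\sum_\alpha|e_\alpha|^2+K\ell^2-2nP\langle y,e_0\rangle\Big).
\end{align*}
The vector $e_0-PDw/|Dw|^2$ is bounded and orthogonal to $Dw$, so it is a bounded
combination of the $e_\alpha$. Hence $P\langle y,e_0\rangle\leq C(\delta+P\ell)$ if
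$\psi\leq\delta$. Now \eqref{eq-product} becomes
\[
 \LL(P\phi)\geq KP\phi\,\big(4c_0+K\ell^2-C_0B\ell-C_0\delta\big)-C_1\sigma ,
\]
where $c_0,C_0>0$ depend only on $n$ and $F$, and $C_1$ depends also on $B$ and $K$.

Choose $\delta=\min\{1,c_0/C_0\}$ and $K=(1+C_0^2B^2)/c_0$. The bracket is then at least
$2c_0$, and $Kc_0\phi\geq1$. Thus
\[
 \LL(P\phi)\geq2P-C_1\sigma\geq P-\frac{C_1^2}4\,\frac{\sigma^2}P=P-\frac{C_1^2}4\LL P,
\]
and we take $\Lambda=C_1^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-radial}}
Fix $p>1$ close to $1$, and form $w$, $P$, $y$, $\psi$ from $u_p$. These functions are
continuous on $\overline U$, and the two lemmas apply wherever $P>0$. We have $w=1$ on
$\partial\Omega$ and, by \eqref{eq-DGX},
\[
 w\geq\max\{1,|x|/L\},\qquad |y|\leq L,\qquad P\leq Lw .
\]

\textbf{Step 1. The bound $P\leq L$.}
For $\tau>0$, the function $P-\tau w^2$ is at most $L$ on $\partial\Omega$ and tends to
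$-\infty$ at infinity. Since $2\eps<m$, Lemma \ref{lem-basic} gives $\LL(P-\tau w^2)>0$
where $P>0$. So this function has no positive maximum in $U$. Letting $\tau\to0$ gives
$P\leq L$.

\smallskip
\textbf{Step 2. The auxiliary function.}
Take $\Theta$ from Lemma \ref{lem-key} with $B=L$. There is $A=A(n,F,L)$ such that
$|\psi|+\Theta\leq AP\leq AL$. Set
\[
 \eta=\frac\delta{2AL},\qquad N=AL+\delta,\qquad
 \kappa=\min\Big\{1,\frac\eta{2nNL}\Big\}.
\]
These constants do not depend on $p$. For $\tau>0$, consider
\[
 W=\psi-\eta\Theta+Nw^{-\kappa}+\tau\big(w^2+L^\omega-P^\omega\big).
\]
We claim that $W\geq\delta/2$ on $\overline U$.

Suppose not. Since $\eta\Theta\leq\delta/2$, we have $W\geq\psi-\delta/2+Nw^{-\kappa}$.
Hence $W\geq\delta/2$ on $\partial\Omega$, and $\psi<\delta$ wherever $W<\delta/2$. Also
$W\to\infty$ at infinity. The minimum points of $W$ therefore form a nonempty compact subset
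of $U$, on which $\psi<\delta$. Let $x_0$ be a boundary point of this subset.

If $P(x_0)>0$, then Lemmas \ref{lem-basic} and \ref{lem-key} give
\[
 w^2\LL W\leq-\eta P+nN\kappa P^2\leq-\tfrac12\eta P<0\qquad\text{at }x_0,
\]
which is impossible at a minimum.

If $P(x_0)=0$, let $\mu_r=P(x_r)$ be the maximum of $P$ on $\overline B_r(x_0)$. Then
$\mu_r\to0$ as $r\to0$. Moreover $\mu_r>0$, because otherwise $W$ would be constant near
$x_0$. Since $|w(x_r)-w(x_0)|\leq Cr\mu_r$ and $|\psi|+\Theta\leq AP$, we find
\[
 W(x_r)-W(x_0)\leq C\mu_r-\tau\mu_r^\omega
\]
with $C$ independent of $r$. As $\omega<1$, the right side is negative for small $r$. This
contradiction proves the claim.

\smallskip
\textbf{Step 3. Passing to the limit.}
Letting $\tau\to0$ gives
\[
 \psi\geq\frac\delta2-Nw^{-\kappa}\geq\frac\delta2-N\Big(\frac L{|x|}\Big)^\kappa .
\]
So there is $R$, independent of $p$, such that $\overline\Omega\subset B_R$ and
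$\psi\geq\delta/4$ for $|x|\geq R$. Since $m\geq1$, integration along rays gives
\[
 u_p(\lambda x)\geq u_p(x)+\frac\delta4\log\lambda\qquad(|x|\geq R,\ \lambda\geq1).
\]
This inequality passes to the limit $u$, and \eqref{eq-radial} follows with $c=\delta/4$.
\qed

\section{Higher regularity of the weak IAMCF}\label{sec4}

\begin{proposition}\label{prop-reg}
Let $u$ be a weak solution of \eqref{WIAMCF} in $B_r(x_0)$. Suppose that $|Du|\leq A$ and
$\langle e,Du\rangle\geq1/A$ almost everywhere, for some unit vector $e$. Then $u$ is smooth
near $x_0$, and $|D^ku(x_0)|\leq C(k,n,F,A,r)$ for all $k\geq1$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The graph equation.}
Assume $x_0=0$ and $u(0)=0$. Use Euclidean coordinates $x=(z,s)\in\R^n\times\R$ in which $e$
is the last axis, and define $\cF$ by \eqref{eq-cF}. The map $(z,s)\mapsto(z,u(z,s))$ is
bi-Lipschitz. Its inverse $(z,t)\mapsto(z,f(z,t))$ is defined on a cylinder $Q$ about the
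origin whose size depends only on $A$ and $r$. Writing $Df$ for the gradient in $z$, we have
\[
 Du=\frac{(-Df,1)}{f_t},\qquad \frac1A\leq f_t\leq A,\qquad |Df|\leq A^2,\qquad
 F(Du)\,dx=\cF(Df)\,dz\,dt .
\]
For $\zeta\in C_c^\infty(Q)$ and small $|\lambda|$, let $v_\lambda$ be the function whose
level sets are the graphs of $(f+\lambda\zeta)(\cdot,t)$. Then
$v_\lambda=u(z,s-\lambda\zeta(z,v_\lambda))$. So $(v_\lambda-u)/\lambda$ is bounded and
converges almost everywhere to $-\zeta/f_t$. Taking $v=v_\lambda$ in \eqref{eq-weak} and
differentiating at $\lambda=0$ gives
\[
 \int_Q\Big[\langle D\cF(Df),D\zeta\rangle-\frac{\cF(Df)}{f_t}\,\zeta\Big]dz\,dt=0 .
\]
Hence, for almost every $t$, we have in distributions
\begin{equation}\label{eq-slice}
 -\dv\big(D\cF(Df)\big)=\frac{\cF(Df)}{f_t}.
\end{equation}

\textbf{Step 2. H\"older continuity of $Df$.}
We shrink $Q$ as needed. The right side of \eqref{eq-slice} is bounded. By (E), the
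functions $f(\cdot,t)$ are uniformly bounded in $W^{2,q}$ for each $q<\infty$, and thus in
$C^{1,1/2}$. This holds for almost every $t$, and then for all $t$ by continuity.
Interpolation with $|f(\cdot,t)-f(\cdot,t')|\leq A|t-t'|$ gives
$|Df(\cdot,t)-Df(\cdot,t')|\leq C|t-t'|^{1/3}$. So the coefficients
\[
 b^{ij}(z,t):=\frac{\cF_{ij}(Df)}{\cF(Df)}
\]
are uniformly elliptic and H\"older continuous. By \eqref{eq-slice},
$b^{ij}f_{ij}=-1/f_t\in[-A,-1/A]$ almost everywhere.

\smallskip
\textbf{Step 3. Parabolic regularity.}
Let $\Phi(h)=-1/h$ for $h\in[-A,-1/A]$, and extend $\Phi$ to $\R$ by its tangent lines at
the endpoints. Then $\Phi$ is convex, $A^{-2}\leq\Phi'\leq A^2$, and
\begin{equation}\label{eq-convex}
 f_t=\Phi\big(b^{ij}(z,t)f_{ij}\big)\qquad\text{almost everywhere}.
\end{equation}
Since $f_t,D^2f\in L^{n+1}$, the function $f$ is also a viscosity solution of
\eqref{eq-convex}. Indeed, suppose that $\varphi$ is smooth and that $v=f-\varphi$ has a
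strict local maximum at a point where $\varphi_t>\Phi(b^{ij}\varphi_{ij})$. Near that point
$v_t\leq\mu\,b^{ij}v_{ij}$ almost everywhere, with $\mu$ measurable and
$A^{-2}\leq\mu\leq A^2$. This contradicts the Aleksandrov--Krylov maximum principle
\cite[Theorem 7.1]{Lie96}. Minima are treated in the same way.

Now (P) bounds $f$ in $C^{2+\beta,1+\beta/2}$. Thus $f$ is a classical solution of
\[
 f_t=-\frac{\cF(Df)}{\cF_{ij}(Df)f_{ij}},
\]
an equation that is smooth and uniformly parabolic along $f$. Difference quotients and
Schauder estimates bound all derivatives of $f$. Since $f_t\geq1/A$, the inverse function
theorem gives the assertion for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $c$ and $R$ be as in Theorem \ref{thm-radial}, and let $|x_0|>R$. Since $u$ is locally
Lipschitz,
\[
 \langle x_0,Du(x)\rangle\geq c-|x-x_0|\,|Du(x)|\geq c/2
\]
for almost every $x$ near $x_0$. By Proposition \ref{prop-reg}, $u$ is smooth on
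$\{|x|>R\}$, and \eqref{eq-radial} holds at every point of this set.

Choose $t_0>\max_{\overline B_R}u$. Outside $B_R$, the function $u$ increases strictly to
infinity along each ray from the origin. Hence, for $t\geq t_0$, the set $M_t=\{u=t\}$ is a
smooth radial graph over $\Sn$, on which
$\langle x,\nu\rangle=\langle x,Du\rangle/|Du|>0$. Finally, $\overline{E_{t_0}}$ is compact
and contains $\overline B_R$.
\end{proof}

\section{Star-shaped initial hypersurfaces}\label{sec5}

\subsection{Proof of Theorem \ref{thm-harnack}}
Since $H_F>0$, the map $X$ is a local diffeomorphism of $M\times[0,T]$ into $\R^{n+1}$.
Locally, $u=t+n\log R_2$ is a smooth solution of \eqref{pIAMCF} with $p=1$, and
\[
 w=R_2e^{t/n},\qquad P=\frac{wH_F}n,\qquad \psi=\frac{P\chi}w .
\]
The vectors $e_\alpha$ are tangent to $M_t$, and $e_0=H_F\partial_tX$. By \eqref{eq-w} and
\eqref{eq-drift}, $\LL=\mathscr A-H_F^2\partial_t$, where $\mathscr A$ is an elliptic
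operator on $M_t$ with no term of order zero. So the parabolic maximum principle applies to
$\LL$.

Put $\theta=R_1/R_2$. By Lemma \ref{lem-basic}, $\LL P\geq0$ and $\LL(\psi-\theta P)\leq0$.
Thus $P\leq\max_{M_0}P$ and $\psi\geq\theta P$. At a maximum point of $F^\circ$ on $M_t$,
comparison with the tangent Wulff shape gives $\nu_F=X/F^\circ(X)$, $\chi=F^\circ(X)$ and
$H_F\geq n/F^\circ(X)$. Hence $e^{-t/n}\max_{M_t}F^\circ$ is nonincreasing, and it is at
most $R_2$ at $t=0$. Altogether,
\begin{equation}\label{eq-star}
 F^\circ(y)\leq1,\qquad \theta P\leq\psi\leq P\leq\max_{M_0}P .
\end{equation}

Take $\Theta$ from Lemma \ref{lem-key} with $B=1+\max_{F^\circ(x)\leq1}|x|$. Then
$\Theta\leq AP$ with $A=A(n,F)$, so
\[
 Z:=\psi-\frac\theta{2A}\,\Theta\geq\frac{\theta P}2>0 .
\]
Let $g(t)=c\,\theta\sqrt{t/(1+t)}$, where $c=c(n,F)>0$ satisfies $2c\leq\delta$ and
$n^2c^2<1/(2A)$. Suppose that $Z-g$ vanishes somewhere, and consider a zero at the earliest
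time, which is positive. There $\psi\leq P\leq2g/\theta\leq\delta$, so Lemma \ref{lem-key}
applies. Using $2gg'\leq c^2\theta^2$, we obtain
\[
 0\leq w^2\LL(Z-g)\leq-\frac\theta{2A}P+n^2P^2g'
 \leq\theta P\Big(n^2c^2-\frac1{2A}\Big)<0,
\]
a contradiction. Therefore
\begin{equation}\label{eq-harnack}
 \frac{wH_F}n=P\geq\psi\geq Z>c\,\theta\sqrt{\frac t{1+t}},
\end{equation}
which proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm-C1}}
As in \cite{HI08,GWZ26}, we approximate $M_0$ by smooth hypersurfaces with $H_F>0$. We
obtain them from the implicit function theorem instead of an auxiliary flow.

\smallskip
\textbf{Step 1. Approximation.}
Fix $q>n$. By star-shapedness and (E), $M_0=\{e^{\rho_0(z)}z:z\in\Sn\}$ with
$\rho_0\in W^{2,q}(\Sn)$. For the radial graph of $e^\rho$ we have
\[
 e^\rho H_F=\mathcal H[\rho]:=\dv_{\Sn}\big(DF(z-\nabla\rho)\big),
\]
and $\mathcal H:W^{2,q}\to L^q$ is a $C^1$ map. The function $h_0=\mathcal H[\rho_0]$ is
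bounded and nonnegative. It is not zero, since the first variation under dilations gives
$\int_{M_0}H_F\langle x,\nu\rangle=n\int_{M_0}F(\nu)$.

The derivative of $\mathcal H$ at $\rho_0$ is
$\mathcal H'\varphi=-\dv_{\Sn}(D^2F(z-\nabla\rho_0)\nabla\varphi)$. It is an elliptic
operator in divergence form, with continuous coefficients and no term of order zero. In
nondivergence form its first order coefficients lie in $L^q$, so that part is compact from
$W^{2,q}$ to $L^q$. Hence
\[
 W^{2,q}\times\R\to L^q\times\R,\qquad
 (\varphi,s)\mapsto\Big(\mathcal H'\varphi-sh_0,\ \int_{\Sn}\varphi\Big)
\]
is Fredholm of index zero. If $\mathcal H'\varphi=sh_0$, then $\mathcal H'\varphi$ has one
sign. So $\varphi$ is constant by the strong maximum principle \cite[Theorem 8.19]{GT01},
and $s=0$. The map is therefore injective, and so it is invertible.

Choose smooth functions $h_j\to h_0$ in $L^q$ with $0<h_j\leq\|h_0\|_{L^\infty}+1$. For
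large $j$, the implicit function theorem gives $\rho_j\to\rho_0$ in $W^{2,q}$ and
$\lambda_j\to1$ with $\mathcal H[\rho_j]=\lambda_jh_j$. The $\rho_j$ are smooth by Schauder
theory. Their graphs converge to $M_0$ in $C^1$, and they satisfy $0<H_F\leq C$ and
$R_1/2\leq\chi\leq2R_2$. Here and below, constants are independent of $j$.

\smallskip
\textbf{Step 2. Passing to the limit.}
By \cite[Theorem 1.1]{Xia17}, each of these graphs generates a smooth solution of
\eqref{IAMCF} for $t\geq0$. It consists of radial graphs $e^{\rho_j(\cdot,t)}$. Let $u_j$ be
its arrival time function. By \eqref{eq-star} and \eqref{eq-harnack},
\[
 |Du_j|\leq C,\qquad
 c\sqrt{\frac t{1+t}}\leq\langle x,Du_j\rangle\leq C\qquad\text{on }\{u_j=t\}.
\]
Since $\partial_t\rho_j=1/\langle x,Du_j\rangle$, it follows that
\[
 |\rho_j(\cdot,t)-\rho_j(\cdot,0)|\leq C\big(t+\sqrt t\,\big).
\]
For $t$ in a compact subset of $(0,\infty)$, Proposition \ref{prop-reg} applies with uniform
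constants at every point of $\{u_j=t\}$. So all derivatives of $\rho_j$ are locally bounded
on $\Sn\times(0,\infty)$, and a subsequence converges smoothly to a function $\rho$. The
graphs of $e^{\rho(\cdot,t)}$ have $H_F>0$ and normal velocity $F(\nu)/H_F$. After a
tangential reparametrization they solve \eqref{IAMCF}. Finally,
$|\rho(\cdot,t)-\rho_0|\leq C(t+\sqrt t\,)$, which gives uniform convergence to $M_0$. \qed

\begin{thebibliography}{99}

\bibitem{CMS24} E. Cabezas-Rivas, S. Moll and M. Solera, \emph{Weak solutions of anisotropic
(and crystalline) inverse mean curvature flow as limits of $p$-capacitary potentials},
J. Funct. Anal. \textbf{287} (2024), 110642.

\bibitem{CD21} B. Choi and P. Daskalopoulos, \emph{Evolution of noncompact hypersurfaces by
inverse mean curvature}, Duke Math. J. \textbf{170} (2021), 2755--2803.

\bibitem{DGX23} F. Della Pietra, N. Gavitone and C. Xia, \emph{Motion of level sets by
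inverse anisotropic mean curvature}, Comm. Anal. Geom. \textbf{31} (2023); arXiv:1804.06639.

\bibitem{FMP19} M. Fogagnolo, L. Mazzieri and A. Pinamonti, \emph{Geometric aspects of
$p$-capacitary potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36}
(2019), 1151--1179.

\bibitem{GWZ25} C. Gao, Y. Wei and R. Zhou, \emph{Asymptotic behaviour of the weak inverse
anisotropic mean curvature flow}, arXiv:2510.08168.

\bibitem{GWZ26} C. Gao, Y. Wei and R. Zhou, \emph{Higher regularity of the inverse
anisotropic mean curvature flow}, arXiv:2607.02067.

\bibitem{GS99} N. Garofalo and E. Sartori, \emph{Symmetry in exterior boundary value
problems for quasilinear elliptic equations via blow-up and a priori estimates},
Adv. Differential Equations \textbf{4} (1999), 137--161.

\bibitem{G90} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres},
J. Differential Geom. \textbf{32} (1990), 299--314.

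\bibitem{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations
of second order}, Springer, Berlin, 2001.

\bibitem{Har19} B. Harvie, \emph{Inverse mean curvature flow over non-star-shaped surfaces},
arXiv:1909.01328.

\bibitem{Har24} B. Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type
inequalities in hyperbolic space}, arXiv:2404.08410.

\bibitem{HI01} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the
Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{HI08} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean
curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.

\bibitem{KN09} B. Kotschwar and L. Ni, \emph{Local gradient estimates of $p$-harmonic
functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}
(2009), 1--36.

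\bibitem{LW17} H. Li and Y. Wei, \emph{On inverse mean curvature flow in Schwarzschild space
and Kottler space}, Calc. Var. Partial Differential Equations \textbf{56} (2017), 62.

\bibitem{Lie96} G. M. Lieberman, \emph{Second order parabolic differential equations},
World Scientific, 1996.

\bibitem{M07} R. Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions},
J. Eur. Math. Soc. \textbf{9} (2007), 77--83.

\bibitem{SZ21} Y. Shi and J. Zhu, \emph{Regularity of inverse mean curvature flow in
asymptotically hyperbolic manifolds with dimension $3$}, Sci. China Math. \textbf{64}
(2021), 1109--1126.

\bibitem{U90} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric
functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem{W92} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic
equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

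\bibitem{Xia17} C. Xia, \emph{Inverse anisotropic mean curvature flow and a Minkowski type
inequality}, Adv. Math. \textbf{315} (2017), 102--129.

\end{thebibliography}

\end{document}
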